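\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Ka}{\mathbf K}
\newcommand{\X}{\mathsf X}
\newcommand{\T}{\mathsf T}
\newcommand{\M}{\mathsf M}
\newcommand{\p}{\mathsf p}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\epsilon}
\newcommand{\Step}[2]{\smallskip\noindent$\blacktriangleright$ \textsc{Step} #1: #2.\newline}

\title{Self-Attractive Random Walks:\\ The Critical Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

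\begin{document}
\maketitle

\begin{abstract}
Ioffe and Velenik proved that a self-attractive random walk in dimension $d\ge2$ obeys a ballistic LLN and a CLT at critical drifts. We let the drift depend on the length $n$ and determine, with the sharp constant, how far inside the sub-critical region these theorems survive. For annealed walks in random potentials the walk collapses beyond this threshold. Under a mild growth condition, the two phases coexist at the threshold, in logistic proportions, over a window of width $1/n$. We also find the exact logarithmic cost of a slowdown at critical drifts.
\end{abstract}

\section{Introduction and results}

\subsection{Attractive potentials and near-critical drifts}
Throughout, $d\ge2$. A nearest-neighbor path $\gamma=(\gamma(0),\dots,\gamma(n))$ in $\Zd$ has \emph{length} $\T(\gamma)=n$, \emph{displacement} $\X(\gamma)=\gamma(n)-\gamma(0)$, \emph{local times} $\ell_\gamma[x]=\#\{k:\gamma(k)=x\}$ and \emph{potential} $\Phi(\gamma)=\sum_x\phi(\ell_\gamma[x])$. As in \cite{IV12}, $\phi$ is non-decreasing, $\phi(0)=0<\phi(1)$, and
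\[
\textbf{(A)}\quad \phi(\ell+m)\le\phi(\ell)+\phi(m),\qquad\qquad
\textbf{(SL)}\quad \lim_{\ell\to\infty}\phi(\ell)/\ell=0 .
\]
We call $\phi$ \emph{annealed} if $\phi(\ell)=-\log\bE\,\e^{-\ell V}$ for a random variable $V\in[0,\infty]$. The discrete sausage $\phi(\ell)=\beta\mathbf 1_{\{\ell\ge1\}}$ is an example.

Paths start at $0$ unless stated otherwise. For a drift $g\in\Rd$, put
\[
\p(\gamma)=(2d)^{-\T(\gamma)},\qquad a_g(\gamma)=\e^{g\cdot\X(\gamma)-\Phi(\gamma)}\p(\gamma),\qquad A_g^n=\sum_{\T(\gamma)=n}a_g(\gamma),
\]
and let $\bA_g^n$ be the probability measure $a_g/A^n_g$ on paths of length $n$.

The walk is sub-ballistic for drifts in the interior of a certain convex body $\Ka$, and ballistic for drifts outside $\Ka$ \cite{Flury,IV08}. The main theorem of Ioffe and Velenik \cite[Theorem A]{IV12} treats a fixed $h\in\partial\Ka$. It provides a vector $v=v(h)\ne0$ and a positive definite matrix $\Sigma=\Sigma(h)$ such that, under $\bA^n_h$, $\X/n\to v$ and $(\X-nv)/\sqrt n\Rightarrow\mathcal N(0,\Sigma)$.

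Here we fix $h\in\partial\Ka$ and consider an arbitrary sequence of drifts $g_n\to h$. Its depth inside $\Ka$ is measured by
\[
\eps_n=\pm|v|\operatorname{dist}(g_n,\partial\Ka),\qquad\text{with the sign $+$ if $g_n\in\Ka$ and $-$ otherwise.}
\]
The threshold for $\eps_n$ involves only the model without drift. Define
\[
\Psi(n)=-\log A_0^n,\qquad \eps_n^*=\min_{1\le m\le n}\frac{\Psi(m)}m .
\]
We shall see that $cn^{d/(d+2)}\le\Psi(n)=o(n)$, and that $\Psi(n)/(2n)\le\eps_n^*\le\Psi(n)/n$.

\begin{bigthm}\label{thm:A}
Let $d\ge2$, assume {\rm(A)} and {\rm(SL)}, and let $g_n\to h\in\partial\Ka$.

\noindent{\rm(i)} Suppose that $\limsup\eps_n/\eps_n^*<1$. For every $\eta>0$ there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:LLN}
\bA^n_{g_n}\bigl(|\X/n-v|>\eta\bigr)\le\e^{-c\Psi(n)} .
\end{equation}
Furthermore, there are vectors $v_n=v+O(|g_n-h|+\e^{-\Psi(n)/2})$ such that, under $\bA^n_{g_n}$,
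\begin{equation}\label{eq:CLT}
(\X-nv_n)/\sqrt n\ \Rightarrow\ \mathcal N(0,\Sigma).
\end{equation}
{\rm(ii)} Suppose that $\liminf\eps_n/\eps_n^*>1$. Then there is $c>0$ such that, for large $n$,
\[
\bA^n_{g_n}\bigl(|\X|>(1-c)n|v|\bigr)\le\e^{-c\Psi(n)} .
\]
\end{bigthm}

The LLN and CLT of \cite{IV12} correspond to $g_n\equiv h$. For annealed potentials we can also say what happens at the threshold and beyond it. The following condition holds, for instance, if $\phi$ is bounded or regularly varying of index less than one:
\[
\textbf{(P)}\quad\text{There are $\alpha<1$ and $C<\infty$ with $\phi(k\ell)\le Ck^\alpha\phi(\ell)$ for all $k,\ell\ge1$.}
\]

\begin{bigthm}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, let $\phi$ be annealed.

\noindent{\rm(i)} We have $\eps_n^*\sim\Psi(n)/n$. If $\liminf\eps_n/\eps_n^*>1$, then for every $\eta>0$ there is $c>0$ such that $\bA^n_{g_n}(|\X|>\eta n)\le\e^{-c\Psi(n)}$ for large $n$.

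\noindent{\rm(ii)} Assume also {\rm(P)}. There are numbers $s_n\sim\Psi(n)/(n|v|)$ with the following property. If $u\in\Rd$ and $g_n=h-s_nv/|v|+u/n$, then, under $\bA^n_{g_n}$,
\begin{equation}\label{eq:coex}
\frac{\X}{n}\ \Rightarrow\ \frac1{1+\e^{u\cdot v}}\,\delta_0+\frac{\e^{u\cdot v}}{1+\e^{u\cdot v}}\,\delta_v .
\end{equation}
Conditionally on $\mathcal S_n=\{\X\cdot v>n|v|^2/2\}$, the limit \eqref{eq:CLT} holds for some $v_n\to v$.
\end{bigthm}

The last result shows that the scale $\Psi(n)$ in \eqref{eq:LLN} is optimal.

\begin{bigthm}\label{thm:C}
Let $d\ge2$, assume {\rm(A)} and {\rm(SL)}, and let $h\in\partial\Ka$. For every $t\in(0,1)$,
\[
\log\bA^n_h\bigl(|\X|\le(1-t)n|v|\bigr)\sim-\Psi(\lfloor tn\rfloor).
\]
\end{bigthm}

For the sausage, $\Psi(n)\sim c(d,\beta)n^{d/(d+2)}$ with the explicit constant of Donsker and Varadhan \cite{DV}. In the plane, the transition of a polymer of length $n$ is therefore located inside $\Ka$, at distance $(1+o(1))j_0|v|^{-1}\sqrt{\pi\beta/n}$ from $\partial\Ka$. Here $j_0$ is the first zero of the Bessel function $J_0$.

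\medskip
To our knowledge, the earlier rigorous results on this transition in dimension $d\ge2$ concern drifts that do not depend on $n$. Kosygina and Mountford \cite{KM} proved linear bounds on crossing times, independently of \cite{IV12}. The renewal theory of the ballistic phase is surveyed in \cite{Ioffe}. For the sausage with a fixed sub-critical drift, Ding, Fukushima, Sun and Xu \cite{DFSX} proved confinement on the scale $n^{1/(d+2)}$. Theorems \ref{thm:A} and \ref{thm:B} describe, on the scale $n$, the passage between their regime and that of \cite{IV12}. We do not study the shape of the collapsed polymer in the window, and we claim complete collapse beyond the threshold only for annealed potentials.

The physical picture is due to Mehra and Grassberger \cite{MG}. Their simulations of the sausage show a transient stretched phase below the critical force, and an endpoint histogram with two peaks. Theorems \ref{thm:A} and \ref{thm:B} prove both features. The profile \eqref{eq:coex} is the analogue of the one obtained by Borgs and Koteck\'y \cite{BK} for first order transitions of spin systems. Here the shift $\Psi(n)/n$ is much larger than the width $1/n$.

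\subsection{Structure of the paper}
Subsection~\ref{sub:costs} introduces the cost of crossing a given distance and the cost of surviving for a given time. Section~\ref{sec:CG} contains the main new estimate, which says that these two costs add up. In Section~\ref{sec:proofs} we combine it with the irreducible decomposition of \cite{IV12}, quoted there as Theorem~\ref{thm:IV}, and prove Theorems \ref{thm:A}--\ref{thm:C}. Two random walk lemmas are proved in Appendix~\ref{app}.

\subsection{Some notations}
The constants $c,C\in(0,\infty)$ may change from line to line and never depend on $n$. We write $f\lesssim g$ for $f\le Cg$, $f\simeq g$ for $f\lesssim g\lesssim f$, and $f\sim g$ for $f/g\to1$. In the proofs, $n$ is taken large. The Euclidean and supremum norms are $|\cdot|$ and $|\cdot|_\infty$. The simple random walk is $(S_k)$, and $A^n_g(\mathcal C)$ is the partition function restricted to a family $\mathcal C$ of paths.

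\subsection{The costs of crossing and of survival}\label{sub:costs}
Let $H(x)$ be the total $a_0$-weight of the paths from $0$ to $x$ that visit $x$ only once. By \cite{IV12} and its erratum, $\xi(x)=-\lim_k k^{-1}\log H(\lfloor kx\rfloor)$ is a norm, and
\begin{equation}\label{eq:xi}
H(x)\le\e^{-\xi(x)},\qquad \Ka=\{g:\ g\cdot x\le\xi(x)\text{ for all }x\}.
\end{equation}

The potential of a concatenation is at most the sum of the potentials of its parts. Together with the symmetry $\gamma\mapsto-\gamma$, this gives
\begin{equation}\label{eq:super}
A_g^{m+k}\ge A_g^mA_g^k,\qquad A_g^m\ge\e^{-\Psi(m)}.
\end{equation}
In particular $\Psi$ is sub-additive. Also $\Psi(0)=\phi(1)$ and $0\le\Psi(n+1)-\Psi(n)\le\phi(1)$. Hence $\Psi(n)\le\lceil n/m\rceil\Psi(m)\le(2n/m)\Psi(m)$ for $1\le m\le n$, which shows that $\eps_n^*\ge\Psi(n)/(2n)$.

\begin{lemma}\label{lem:Psi}
Uniformly in $n\ge1$,
\[
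\Psi(n)\simeq\psi(n):=\inf_{r>0}\bigl\{n/r^2+r^d\phi(\lceil n/r^d\rceil)\bigr\}.
\]
Consequently $n^{d/(d+2)}\lesssim\Psi(n)=o(n)$, and
\begin{equation}\label{eq:scaling}
\Psi(m)\lesssim(m/n)^{d/(d+2)}\Psi(n)\le\sqrt{m/n}\;\Psi(n)\qquad(1\le m\le n).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app}.

\section{Coarse-Graining of Slow Paths}\label{sec:CG}

Put $\rho=n/\Psi(n)$, which tends to infinity with $n$.

\begin{theorem}\label{thm:add}
For every $b<\infty$ there is $C<\infty$ such that, for large $n$ and all $|x|\le b\Psi(n)$,
\[
A_0^n(\X=x)\le\exp\bigl\{-\xi(x)-\Psi(n)+C\rho^{-1/(2d+8)}\Psi(n)\bigr\}.
\]
\end{theorem}

For Brownian motion in a Poissonian potential, the corresponding bound with an error $o(\Psi(n))$ is part of Sznitman's large deviation principle at the critical scale \cite{Sz}. For the sausage and $|x|=o(\Psi(n))$, finer estimates are in \cite{DFSX}. Those arguments work with the random environment. In our generality there need not be an environment, and the asymptotics of $\Psi$ are unknown. We shall instead cut the path into pieces and reassemble some of them into new paths, whose weight is bounded by the definition of $\Psi$.

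\subsection{Thin regions}
Given integers $K,M\ge1$, let $Q(y)=\{z:|z-y|_\infty\le K\}$. Given also $R\subset\Zd$, call a site $y$ \emph{thin} if $|R\cap Q(y)|\le MK$. This notion and the next lemma are quantitative variants of the clean boxes and of Lemma~3 in \cite{IV12}.

\begin{lemma}\label{lem:thin}
Let $K/M$ be large enough, depending only on $d$, and start the simple random walk at a thin site $y$.

\noindent{\rm(a)} The probability that it stays in $R$ until it leaves $Q(y)$ is at most $\e^{-cK/M}$.

\noindent{\rm(b)} The probability that it stays in $R$ for $K^2$ steps is at most $1/2$.
\end{lemma}

The proof is in Appendix~\ref{app}.

\subsection{Eulerian gluing}
For a family of paths $\underline\omega=(\omega_1,\dots,\omega_k)$, put
\[
\Phi(\underline\omega)=\sum_y\phi\Bigl(\sum_j\ell_{\omega_j}[y]\Bigr),\qquad
a_0(\underline\omega)=\e^{-\Phi(\underline\omega)}\prod_j\p(\omega_j).
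\]
The error term in the next lemma does not depend on the number of paths. The parity correction in its proof is a classical device from routing problems; see \cite{EJ}.

\begin{lemma}\label{lem:glue}
Let $\Lambda\subset\Zd$ be finite and connected. Fix $y_j,z_j\in\Lambda$ and $m_j\ge0$ for $1\le j\le k$. Then
\[
\sum_{\underline\omega}a_0(\underline\omega)\le\exp\{-\Psi(m_1+\dots+m_k)+C|\Lambda|\},
\]
where $\omega_j$ ranges over the paths of length $m_j$ from $y_j$ to $z_j$, and $C=C(d,\phi(1))$.
\end{lemma}

\begin{proof}
Form a multigraph on $\Lambda$ with one edge $\{y_j,z_j\}$ for each $j$, loops being allowed. Take a rooted nearest-neighbor spanning tree of $\Lambda$. Working from the leaves to the root, add one or two copies of the edge from each vertex to its parent, so that the degree of that vertex becomes even. The degree of the root is then even too. The multigraph is connected, so it has an Euler circuit. Fix one, with a starting point and a direction of traversal for each edge.

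Given $\underline\omega$, follow the circuit and replace the $j$-th original edge by $\omega_j$ or by its reversal, as the direction requires. This produces a lattice path $\gamma$ with a fixed starting point. Its length is $m+l$, where $m=\sum m_j$ and $l<2|\Lambda|$ is the number of added edges. Since the lengths $m_j$ are prescribed, the map $\underline\omega\mapsto\gamma$ is injective.

At most $l+1$ visits of $\gamma$ are not accounted for by the $\omega_j$. By (A) and monotonicity, $\Phi(\gamma)\le\Phi(\underline\omega)+(l+1)\phi(1)$. The sum is therefore at most $(2d)^l\e^{(l+1)\phi(1)}A_0^{m+l}$, and $A_0^{m+l}\le\e^{-\Psi(m)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:add}}
Choose $U=b'\Psi(n)$, with $b'$ so large that $\min\{1,\phi(1)\}U\ge\xi(x)+\Psi(n)$ for all $|x|\le b\Psi(n)$. The paths that visit more than $U$ sites have total weight at most $\e^{-\phi(1)U}$, and we discard them. Set
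\[
J=\lfloor\rho^{1/(2d+8)}\rfloor,\qquad M=J^{d+1},\qquad K=J^{d+3}.
\]
Then $JK\le\sqrt\rho\lesssim\sqrt n\lesssim U$, so that
\begin{equation}\label{eq:scales}
K\lesssim U/J,\qquad UK^2\lesssim n/J^2 .
\end{equation}
It suffices to prove the theorem with an error $CU/J$ in the exponent. Let $\gamma:0\to x$ have length $n$ and range $R$, with $|R|\le U$.

\Step{1}{The dense zone}
Take a maximal family $y_1,\dots,y_q$ of non-thin sites whose cubes $Q(y_i)$ are disjoint. Then $q\le U/(MK)$. Put $\mathrm d(y)=\min_i|y-y_i|_\infty$, with $\mathrm d\equiv\infty$ if $q=0$. By maximality, every site with $\mathrm d(y)>2K$ is thin. Choose an integer $r\in(JK,2JK]$ for which the set $\Gamma=R\cap\{\mathrm d=r\}$ satisfies
\[
|\Gamma|\le U/(JK),
\]
and let $G=\{\mathrm d\le r\}$. All these choices are made as functions of $R$ alone.

Consider the maximal time intervals during which $\gamma$ is in $G$. The portion of $\gamma$ on such an interval is called a \emph{stay} if it visits $\{\mathrm d\le2K\}$. Let $\underline\omega=(\omega_1,\dots,\omega_k)$ be the stays and let $m$ be their total length. The endpoints of the stays belong to $\Gamma\cup\{0,x\}$.

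\Step{2}{The stays are few and take up most of the time}
Fix $R$. Between two consecutive stays, the path goes from $G^c$ to $\{\mathrm d\le2K\}$. In doing so it starts at a thin site $y$ and leaves $Q(y)$. By Lemma~\ref{lem:thin}(a) and the strong Markov property, the probability that the simple random walk remains in $R$ and makes more than $j$ stays is at most $\e^{-cjJ^2}$.

Outside its stays, the path visits only thin sites. Apply Lemma~\ref{lem:thin}(b) at successive visits to thin sites that are at least $K^2$ steps apart. The probability of remaining in $R$ and making more than $jK^2$ visits to thin sites is then at most $2^{-j}$.

There are at most $\e^{CU}$ connected sets $R\ni0$ with $|R|\le U$, and $a_0\le\p$. After discarding paths of total weight at most $\e^{-U}$, we may therefore assume that
\begin{equation}\label{eq:stays}
k\lesssim U/J^2,\qquad n-m\lesssim UK^2\lesssim n/J^2 .
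\end{equation}
By sub-additivity and \eqref{eq:scaling}, this implies
\begin{equation}\label{eq:time}
\Psi(m)\ge\Psi(n)-\Psi(n-m)\ge\Psi(n)-CU/J .
\end{equation}

\Step{3}{Crossings}
We use the last-exit construction of trunks from \cite{IV08,IV12}. Let $B(u)=\{z:\xi(z-u)\le K\}$ and $t_0=0$. Given $t_i$, set $u_i=\gamma(t_i)$. If $x\in B(u_i)$, stop and put $I=i$. Otherwise let $t_{i+1}-1$ be the time of the last visit to $B(u_i)$, and let $\zeta_i$ be the portion of $\gamma$ from time $t_i$ to its first subsequent visit to $B(u_i)^c$.

From time $t_{i+1}$ on, the path avoids $B(u_i)$. So the $u_i$ are at mutual $\xi$-distances larger than $K$, and the $\zeta_i$, without their last sites, are pairwise disjoint. Each $\zeta_i$ visits at least $cK$ sites, so $I\lesssim U/K$. The triangle inequality gives $\xi(x)\le I(K+C)+K$.

If $\zeta_i$ meets $G$, then $u_i$ is within distance $CJK$ of some $y_j$. By the separation of the $u_i$, this happens for at most $CqJ^d\le CU/(JK)$ indices. Call the other $\zeta_i$ \emph{crossings}, and let $I'$ be their number. Using \eqref{eq:scales},
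\begin{equation}\label{eq:space}
I'\lesssim U/K,\qquad KI'\ge\xi(x)-CU/J .
\end{equation}
The stays lie in $G$ and the crossings avoid $G$. Since $\phi$ is non-decreasing,
\begin{equation}\label{eq:energy}
\Phi(\gamma)\ge\Phi(\underline\omega)+\sum_{\text{crossings }\zeta}\bigl(\Phi(\zeta)-\phi(1)\bigr).
\end{equation}

\Step{4}{A short network through the endpoints of the stays}
Let $D_i$ be the smallest box with corners in $K\Zd$ that contains $y_i+[-r-1,r+1]^d$. Its \emph{grid} consists of the sites of $D_i$ with at least $d-1$ coordinates divisible by $K$. Each grid is connected and has at most $CJ^dK$ sites. If two boxes intersect, so do their grids.

For each site that is an endpoint of some stay, choose one path of length at most $dK$ joining it to the grid of a box that contains it. Let $\Lambda$ be the union of these paths and of the grids, with the components that contain no endpoint of a stay removed. Then
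\begin{equation}\label{eq:network}
|\Lambda|\lesssim qJ^dK+K(|\Gamma|+2)\lesssim U/J .
\end{equation}

Any two neighboring sites of $G$ lie in a common box $D_i$. Hence two endpoints that are connected inside $G$ lie in the same component of $\Lambda$. It follows that each stay has both ends in one component $\Lambda_s$, and that stays attached to different components are disjoint. If $\underline\omega^s$ is the family of stays attached to $\Lambda_s$, we obtain
\begin{equation}\label{eq:split}
\Phi(\underline\omega)=\sum_s\Phi(\underline\omega^s).
\end{equation}

\Step{5}{Skeletons and their weights}
The \emph{skeleton} of $\gamma$ consists of $\Lambda$ and of the initial and final times and positions of all stays and crossings, labeled by their type. By \eqref{eq:stays} and \eqref{eq:space}, there are at most $N=\lceil CU/J^2\rceil$ such space-time points.

Their chronological increments, padded with zeros, form a vector of $\mathbb Z^{(d+1)N}$ of $\ell_1$-norm at most $2n$. The number of vectors of $\mathbb Z^D$ with such a norm is at most $2^D\binom{2n+D}{D}$. Since $n/N\lesssim\rho J^2$ and $\log\rho\lesssim\log J$, there are at most $\e^{CN\log J}\le\e^{CU/J}$ choices for the labeled points. Given these points, $\Lambda$ can be explored from the endpoints of the stays by testing at most $2d|\Lambda|$ sites for membership. By \eqref{eq:network}, there are thus at most $\e^{CU/J}$ skeletons in all.

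Fix a skeleton. A path that produces it is determined by its stays, its crossings and its remaining portions $\pi$, all of which have prescribed lengths and endpoints. By \eqref{eq:energy} and \eqref{eq:split},
\[
a_0(\gamma)\le\prod_sa_0(\underline\omega^s)\prod_\zeta\e^{\phi(1)}a_0(\zeta)\prod_\pi\p(\pi).
\]
Now sum each factor separately. Each $\pi$ contributes at most $1$. A crossing visits its last site once and has $\xi(\X(\zeta))>K$, so by \eqref{eq:xi} it contributes at most $\e^{\phi(1)-K}$. By Lemma~\ref{lem:glue} and the sub-additivity of $\Psi$, the stays contribute at most $\e^{-\Psi(m)+C|\Lambda|}$ altogether. (There is at least one stay, by \eqref{eq:stays}.)

By \eqref{eq:time}, \eqref{eq:space} and \eqref{eq:network}, the skeleton has weight at most $\e^{-\xi(x)-\Psi(n)+CU/J}$. Summing over skeletons and adding the discarded paths completes the proof.\qed

\section{Proofs of the Main Results}\label{sec:proofs}

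\subsection{Effective random walk}
The following statement collects what we use from \cite[Subsections 2.3, 3.1, 3.2, 3.4 and 3.6]{IV12}.

\begin{theorem}[Ioffe--Velenik]\label{thm:IV}
Let $h\in\partial\Ka$. There are families of paths $\cT_{\mathsf b},\cT,\cT_{\mathsf f},\cE$ and a number $\kappa>0$ with the following properties.

\noindent{\rm(a)} The concatenations of $\gamma_{\mathsf b}\in\cT_{\mathsf b}$, $\gamma_1,\dots,\gamma_N\in\cT$ and $\gamma_{\mathsf f}\in\cT_{\mathsf f}$, with $N\ge1$, produce each path $\gamma\notin\cE$ exactly once, and no other path. For every $g$,
\[
a_g(\gamma)=\e^{\phi(1)}a_g(\gamma_{\mathsf b})a_g(\gamma_{\mathsf f})\prod_{i=1}^N\e^{\phi(1)}a_g(\gamma_i).
\]
{\rm(b)} The sum of $a_h(\gamma)\e^{\kappa|\X(\gamma)|}$ over $\mathcal P=\cT_{\mathsf b}\cup\cT\cup\cT_{\mathsf f}\cup\cE$ is finite.

\noindent{\rm(c)} $\bP_h=\e^{\phi(1)}a_h$ is a probability measure on $\cT$, with $\T\ge1$ and $\bP_h(\T=1)>0$. Moreover $v=\bE_h\X/\bE_h\T$, $h\cdot v>0$ and $\Sigma=\operatorname{Cov}_h(\X-v\T)/\bE_h\T$.

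\noindent{\rm(d)} For $h'$ close to $h$, we have $h'\in\partial\Ka$ if and only if $\bE_h\e^{(h'-h)\cdot\X}=1$.
\end{theorem}

Here $\cE$ is the family of paths with fewer than two cone points, and the other families consist of irreducible paths. The factors $\e^{\phi(1)}$, which are not displayed in \cite{IV12}, compensate for the site shared by two consecutive pieces.

By (c) and (d), $\partial\Ka$ is smooth near $h$, with outer normal $v/|v|$ at $h$. Taking for $h_n$ a point of $\partial\Ka$ closest to $g_n$, we can write
\begin{equation}\label{eq:gn}
g_n=h_n-\eps_n\nu_n,\qquad h_n\to h,\qquad \nu_n\to v/|v|^2,\qquad \bE_h\e^{(h_n-h)\cdot\X}=1 .
\end{equation}

The next proposition replaces the tail bound $\e^{-ct^{1/3}}$ of \cite{IV12} for the length of an irreducible piece by $\e^{-(1-o(1))\Psi(t)}$.

\begin{proposition}\label{prop:moment}
For every $\delta\in(0,1)$,
\[
\sum_{\gamma\in\mathcal P}a_h(\gamma)\exp\bigl\{\tfrac{\delta\kappa}4|\X|+(1-\delta)\Psi(\T)\bigr\}<\infty .
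\]
\end{proposition}

\begin{proof}
Let $b=2/\kappa$. If $|\X|>b\Psi(\T)$, the exponent is at most $\kappa|\X|$, and Theorem~\ref{thm:IV}(b) applies. Otherwise the exponent is at most $(1-\delta/2)\Psi(\T)$. By Theorem~\ref{thm:add} and $h\cdot x\le\xi(x)$, the paths of this second kind with $\T=m$ contribute at most $(2m+1)^d\e^{-(\delta/2-o(1))\Psi(m)}$. This is summable because $\Psi(m)\gtrsim\sqrt m$.
\end{proof}

\subsection{The stretched phase}
For drifts inside $\Ka$, we can normalize the irreducible weights only after removing the long pieces. This plays the role of the truncation of unstable contours in \cite{BK}.

\begin{lemma}\label{lem:expand}
Let $L_n\to\infty$ be integers, and let $\tau_n\to0$ with $\tau_n\ge\max\{|\eps_n|,\e^{-\Psi(L_n)/2}\}$. Fix $\theta\in\Rd$ and $s\in\mathbb R$, and put $\mu_n=-\eps_n+\tau_n(\theta\cdot v+s)$. Suppose that, for some $\delta\in(0,1)$, $-\mu_nm\le(1-\delta)\Psi(m)+C$ for all $m\le L_n$. Then
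\[
\bE_h\bigl[\e^{(g_n-h+\tau_n\theta)\cdot\X-\mu_n\T};\,\T\le L_n\bigr]=1-\tau_n\bigl(s\,\bE_h\T+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gn}, the integrand is $\e^{(h_n-h)\cdot\X}\e^{Z}$ with $Z=(\tau_n\theta-\eps_n\nu_n)\cdot\X-\mu_n\T$. We have $|Z|\lesssim\tau_n\T$. On $\{\T\le L_n\}$ we also have $Z_+\le o(1)|\X|+(1-\delta)\Psi(\T)+C$.

Write $\e^Z=1+Z+O(Z^2\e^{Z_+})$ and apply Proposition~\ref{prop:moment} to each term. The first contributes $1-O(\e^{-3\Psi(L_n)/4})=1-o(\tau_n)$. The third contributes $O(\tau_n^2)$, since $\T^2\lesssim\e^{\delta\Psi(\T)/2}$. By dominated convergence, the second contributes
\[
\bE_hZ+o(\tau_n)=(\tau_n\theta\cdot v-\eps_n\nu_n\cdot v-\mu_n)\bE_h\T+o(\tau_n)=-s\tau_n\bE_h\T+o(\tau_n).\qedhere
\]
\end{proof}

Let $\cG(L)$ be the family of paths $\gamma\notin\cE$ all of whose pieces, including $\gamma_{\mathsf b}$ and $\gamma_{\mathsf f}$, have length at most $L$.

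\begin{proposition}\label{prop:stretched}
Let $L_n\to\infty$ be integers such that, for some $\delta\in(0,1)$,
\begin{equation}\label{eq:stable}
\eps_nm\le(1-\delta)\Psi(m)+C\qquad\text{for all }m\le L_n .
\end{equation}
There are $C_*\in(0,\infty)$ and sequences
\[
\lambda_n=-\eps_n+o\bigl(|\eps_n|+\e^{-\Psi(L_n)/2}\bigr),\qquad v_n=v+O\bigl(|g_n-h|+\e^{-\Psi(L_n)/2}\bigr)
\]
such that, for every sequence $k=k_n\to\infty$,
\[
\e^{-\lambda_nk}A^k_{g_n}(\cG(L_n))\to C_*,
\]
and $(\X-kv_n)/\sqrt k\Rightarrow\mathcal N(0,\Sigma)$ under $\bA^k_{g_n}(\,\cdot\mid\cG(L_n))$.
\end{proposition}

\begin{proof}
\Step{1}{The tilted law}
Let $\lambda_n$ be the unique real number for which
\[
\bQ_n(\gamma)=\bP_h(\gamma)\,\e^{(g_n-h)\cdot\X-\lambda_n\T}\mathbf 1_{\{\T\le L_n\}}
\]
is a probability measure on $\cT$. Apply Lemma~\ref{lem:expand} with $\tau_n=|\eps_n|+\e^{-\Psi(L_n)/2}$, $\theta=0$ and $s=\pm\eta$, where $0<\eta\le\delta/2$. Its hypothesis holds with $\delta/2$, by \eqref{eq:stable} and because $L_n\e^{-\Psi(L_n)/2}\to0$. By monotonicity, $|\lambda_n+\eps_n|\le\eta\tau_n$ for large $n$. This proves the estimate on $\lambda_n$, and shows that
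\begin{equation}\label{eq:dom}
-\lambda_nm\le(1-\delta/2)\Psi(m)+C\qquad(m\le L_n).
\end{equation}

The weights $q_n=a_{g_n}\e^{-\lambda_n\T}\mathbf 1_{\{\T\le L_n\}}$ converge pointwise to $a_h$. By \eqref{eq:dom} and Proposition~\ref{prop:moment}, they are dominated on $\mathcal P$ by a fixed summable weight under which $\T$ has all moments. Hence $\bQ_n\to\bP_h$, together with all moments of $(\X,\T)$.

Write $\bE_n$ for the expectation under $\bQ_n$ and put $v_n=\bE_n\X/\bE_n\T$. The bound $|\e^z-1|\le|z|\e^{z_+}$ and the same domination show that the first moments of $\bQ_n$ and $\bP_h$ differ by $O(|g_n-h|+|\lambda_n|+\e^{-\Psi(L_n)/2})$. Since $|\eps_n|\lesssim|g_n-h|$, the estimate on $v_n$ follows.

\Step{2}{A uniform renewal theorem}
Let $(\bar\X_N,\bar\T_N)$ be the sum of $N$ independent copies of $(\X,\T)$ under $\bQ_n$. Let $\mathfrak t_n(j)$ be the probability that $\bar\T_N=j$ for some $N\ge0$. We use the Wiener algebra argument of \cite{EFP}. For $|z|<1$,
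\[
\sum_j\mathfrak t_n(j)z^j=\frac1{(1-z)f_n(z)},\qquad f_n(z)=\sum_{j\ge0}\bQ_n(\T>j)z^j .
\]
In the Banach algebra of absolutely summable power series, $f_n$ converges to the corresponding series $f$ for $\bP_h$. Since $\bP_h(\T=1)>0$, $f$ has no zero in the closed unit disc. By Wiener's lemma it is invertible, and so $1/f_n\to1/f$ in the algebra. Now $\mathfrak t_n(j)$ is the sum of the first $j+1$ coefficients of $1/f_n$. Therefore
\begin{equation}\label{eq:renewal}
\mathfrak t_n(j)\to1/f(1)=1/\bE_h\T\qquad\text{as }\min\{n,j\}\to\infty .
\end{equation}

\Step{3}{Characteristic functions}
Put $Y_N=\bar\X_N-v_n\bar\T_N$, fix $\theta\in\Rd$ and $j\ge0$, and let
\[
\chi_n(j)=\sum_{N\ge1}\bE_n\bigl[\e^{i\theta\cdot Y_N/\sqrt k};\,\bar\T_N=k-j\bigr].
\]
The events in this sum are disjoint, so $|\chi_n(j)|\le1$. Let $N_0=\lfloor(k-k^{2/3})/\bE_n\T\rfloor$. By the inequalities of Chebyshev and Kolmogorov, with probability tending to one,
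\[
\tfrac12k^{2/3}\le k-\bar\T_{N_0}\le2k^{2/3}\qquad\text{and}\qquad\max_{0\le l\le2k^{2/3}}|Y_{N_0+l}-Y_{N_0}|\le k^{2/5}.
\]
On this event, $\bar\T_N=k-j$ forces $N_0<N\le N_0+2k^{2/3}$. Hence
\[
\chi_n(j)=\bE_n\bigl[\e^{i\theta\cdot Y_{N_0}/\sqrt k}\,\mathfrak t_n(k-j-\bar\T_{N_0})\bigr]+o(1)\ \longrightarrow\ \frac{\e^{-\theta\cdot\Sigma\theta/2}}{\bE_h\T},
\]
by \eqref{eq:renewal} and Lyapunov's CLT for triangular arrays.

Finally, let $\hat q_n=q_n\e^{i\theta\cdot(\X-v_n\T)/\sqrt k}$. By Theorem~\ref{thm:IV}(a),
\[
\e^{-\lambda_nk}\sum_{\substack{\gamma\in\cG(L_n)\\ \T(\gamma)=k}}a_{g_n}(\gamma)\e^{i\theta\cdot(\X-kv_n)/\sqrt k}
=\e^{\phi(1)}\sum_{\gamma_{\mathsf b},\gamma_{\mathsf f}}\hat q_n(\gamma_{\mathsf b})\hat q_n(\gamma_{\mathsf f})\,\chi_n\bigl(\T(\gamma_{\mathsf b})+\T(\gamma_{\mathsf f})\bigr).
\]
By dominated convergence, this tends to $C_*\e^{-\theta\cdot\Sigma\theta/2}$ with $C_*=\e^{\phi(1)}a_h(\cT_{\mathsf b})a_h(\cT_{\mathsf f})/\bE_h\T$. Both assertions follow.
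\end{proof}

\subsection{The collapsed length}
Define
\[
\sigma_n=|\eps_n|+\Psi(n)/n,\qquad F_n(m)=\Psi(m)+\eps_n(n-m)\quad(0\le m\le n).
\]
Call a piece in $\cT$ \emph{short} if its length is at most $\lceil1/\sigma_n\rceil$. For a path $\gamma$ of length $n$, the \emph{collapsed length} $\M(\gamma)$ is $n$ minus the total length of the short pieces among $\gamma_1,\dots,\gamma_N$. For $\gamma\in\cE$, set $\M(\gamma)=n$.

\begin{proposition}\label{prop:var}
For any $g_n\to h$, uniformly in non-empty sets $I\subset\{0,\dots,n\}$,
\begin{equation}\label{eq:varM}
\log\bA^n_{g_n}(\M\in I)\le-\bigl(\min_IF_n-\min F_n\bigr)+o(n\sigma_n).
\end{equation}
Moreover, for every $\eta>0$,
\begin{equation}\label{eq:varX}
\frac1{n\sigma_n}\log\bA^n_{g_n}\bigl(|\X-(n-\M)v|>\eta n\bigr)\to-\infty .
\end{equation}
\end{proposition}

\begin{proof}
Take $L_n=\lceil1/\sigma_n\rceil$. Then $\sigma_nL_n$ is bounded, so \eqref{eq:stable} holds. Also $\e^{-c\Psi(L_n)}=o(\sigma_n)$ for every $c>0$.

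\Step{1}{Lower bound on the partition function}
Proposition~\ref{prop:stretched} gives $\lambda_n=-\eps_n+o(\sigma_n)$. It also gives $A^k_{g_n}\gtrsim\e^{\lambda_nk}$ uniformly in large $k$ and $n$. For bounded $k$, the same bound follows from \eqref{eq:super}. Since $A^n_{g_n}\ge\e^{-\Psi(m)}A_{g_n}^{n-m}$ for every $m\le n$,
\begin{equation}\label{eq:lower}
\log A^n_{g_n}\ge-\min F_n-o(n\sigma_n).
\end{equation}

\Step{2}{Upper bound}
Fix $\theta\in\Rd$ and $\delta\in(0,1)$, and put $\mu_n=-\eps_n+\sigma_n(\theta\cdot v+\delta)$. We modify the factors in Theorem~\ref{thm:IV}(a), taken with $g=g_n$. Multiply the weight of each short piece by $\e^{\sigma_n\theta\cdot\X-\mu_n\T}$. Multiply the weight of every other piece, and of every path in $\cE$, by $\e^{\sigma_n\theta\cdot\X+(1-\delta)\Psi(\T)}$.

By Lemma~\ref{lem:expand} with $\tau_n=\sigma_n$, the short pieces now have total weight $1-\sigma_n(\delta\bE_h\T+o(1))$. By Proposition~\ref{prop:moment}, the other pieces in $\cT$ have total weight $O(\e^{-\delta\Psi(L_n)/2})=o(\sigma_n)$, and each of $\cT_{\mathsf b},\cT_{\mathsf f},\cE$ has bounded total weight. Summing the geometric series in $N$, we find that all paths together have modified weight $O(1/\sigma_n)=O(n)$.

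If $\T(\gamma)=n$ and $\M(\gamma)=m$, sub-additivity of $\Psi$ shows that the modified weight of $\gamma$ is at least
\[
a_{g_n}(\gamma)\,\e^{\sigma_n\theta\cdot\X-\mu_n(n-m)+(1-\delta)\Psi(m)}
\ \ge\ a_{g_n}(\gamma)\,\e^{\sigma_n\theta\cdot(\X-(n-m)v)+F_n(m)-2\delta n\sigma_n}.
\]
As $\delta$ is arbitrary and $\log n=o(n\sigma_n)$, we conclude with \eqref{eq:lower} that, uniformly in $m$,
\[
\log\bA^n_{g_n}\bigl[\e^{\sigma_n\theta\cdot(\X-(n-\M)v)};\,\M=m\bigr]\le-\bigl(F_n(m)-\min F_n\bigr)+o(n\sigma_n).
\]
Taking $\theta=0$ and summing over $m\in I$ gives \eqref{eq:varM}. For \eqref{eq:varX}, sum over all $m$ and apply the exponential Chebyshev inequality with $\theta$ equal to arbitrarily large positive and negative multiples of the coordinate vectors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Recall that $n\sigma_n\ge\Psi(n)$ and $\sigma_n\le|\eps_n|+2\eps_n^*$.

(i) Here $\eps_n\le(1-\delta)\eps_n^*$ for some $\delta\in(0,1)$, so $\eps_n^*-\eps_n\gtrsim\sigma_n$. For $m\ge\eta n$,
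\[
F_n(m)-F_n(0)\ge m(\eps_n^*-\eps_n)-\phi(1)\gtrsim\eta n\sigma_n .
\]
Thus \eqref{eq:varM} and \eqref{eq:varX} give \eqref{eq:LLN}.

Condition \eqref{eq:stable} holds with $L_n=n$, by the definition of $\eps_n^*$. Apply Proposition~\ref{prop:stretched} with $L_n=k_n=n$. The paths of length $n$ outside $\cG(n)$ are those in $\cE$. By \eqref{eq:dom} and Proposition~\ref{prop:moment}, $\e^{-\lambda_nn}A^n_{g_n}(\cE)\to0$. This proves \eqref{eq:CLT}, and also
\begin{equation}\label{eq:pf}
A^n_{g_n}\sim C_*\e^{\lambda_nn}.
\end{equation}

(ii) Here $\eps_n^*\le(1-\delta)\eps_n$ for some $\delta\in(0,1)$, so $\sigma_n\le3\eps_n$. By sub-additivity, $\Psi(2m)/(2m)\le\Psi(m)/m$. The minimum defining $\eps_n^*$ is therefore attained at some $m^*>n/2$, and
\[
F_n(m^*)=\eps_nn-(\eps_n-\eps_n^*)m^*\le(1-\delta/2)\eps_nn .
\]
On the other hand, $F_n(m)\ge(1-\delta/4)\eps_nn$ for $m\le\delta n/4$. By \eqref{eq:varM}, $\bA^n_{g_n}(\M\le\delta n/4)\le\e^{-c\Psi(n)}$. The claim now follows from \eqref{eq:varX}.\qed

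\subsection{Proof of Theorem~\ref{thm:B}}

\Step{1}{Concavity and collapse}
Let $(V_x)_{x\in\Zd}$ be independent copies of $V$, and put $W_j=E_{\rm SRW}\exp\{-\sum_{i=1}^jV_{S_i}\}$. Viewing a path of length $j+l$ from its position at time $j$ gives
\[
A_0^{j+l}=\bE\bigl[\e^{-V_0}W_jW_l\bigr].
\]
By the Cauchy--Schwarz inequality, $2\Psi(j+l)\ge\Psi(2j)+\Psi(2l)$. Let $\bar\Psi$ be the linear interpolation of the values of $\Psi$ at even integers. Taking $l=j+2$ shows that $\bar\Psi$ is concave. Taking $l=j+1$, and using the bound on the increments of $\Psi$, shows that $\bar\Psi\le\Psi\le\bar\Psi+\phi(1)$ on the integers.

Hence $\Psi(m)\ge\frac mn(\Psi(n)-\phi(1))$ for $m\le n$. This gives $\eps_n^*\sim\Psi(n)/n$, and
\[
F_n(m)-F_n(n)\ge(n-m)\bigl(\eps_n-\Psi(n)/n\bigr)-\phi(1).
\]
If $\liminf\eps_n/\eps_n^*>1$, then $\eps_n-\Psi(n)/n\gtrsim\sigma_n$. Part (i) now follows from Proposition~\ref{prop:var}.

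\Step{2}{Only two phases occur}
Assume (P) and put $\varsigma=(1-\alpha)/(d+2)$. Replacing $r$ by $k^\varsigma r$ in the definition of $\psi$ gives $\psi(kn)\lesssim k^{1-2\varsigma}\psi(n)$, uniformly in integers $k,n\ge1$. By Lemma~\ref{lem:Psi}, we can fix $k\ge2$ such that, for large $n$,
\begin{equation}\label{eq:strict}
\bar\Psi(n/k)\ge2\bar\Psi(n)/k .
\end{equation}
The function $t\mapsto\bar\Psi(tn)-t\bar\Psi(n)$ is concave and non-negative on $[0,1]$, and it is at least $\bar\Psi(n)/k$ at $t=1/k$. It is therefore at least $\min\{t,1-t\}\bar\Psi(n)/k$ everywhere. If $\eps_n\sim\Psi(n)/n$, it follows that, uniformly in $m$,
\[
F_n(m)-F_n(n)\ge\Bigl(\frac1k\min\Bigl\{\frac mn,1-\frac mn\Bigr\}-o(1)\Bigr)\Psi(n).
\]
By Proposition~\ref{prop:var}, for such drifts,
\begin{equation}\label{eq:two}
\operatorname{dist}\bigl((\M/n,\X/n),\{(0,v),(1,0)\}\bigr)\to0\quad\text{in $\bA^n_{g_n}$-probability.}
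\end{equation}

\Step{3}{The coexistence point}
The function $s\mapsto\bA^n_{h-sv/|v|}(\mathcal S_n)$ is continuous and strictly decreasing, because increasing $s$ tilts the law by a decreasing exponential of $\X\cdot v$. At $s=(1\pm\delta)\Psi(n)/(n|v|)$ we have $\eps_n\sim(1\pm\delta)\Psi(n)/n$. By Theorem~\ref{thm:A}(i) and part (i), the function tends to $1$ for the sign $-$ and to $0$ for the sign $+$. So, for large $n$, it equals $1/2$ at a unique point $s_n$, and $s_n\sim\Psi(n)/(n|v|)$.

Together with \eqref{eq:two}, this proves \eqref{eq:coex} for $u=0$. Adding $u/n$ to the drift tilts the law by $\e^{u\cdot\X/n}$. Since $|\X|/n\le1$, \eqref{eq:coex} follows for all $u$.

\Step{4}{The conditional CLT}
For the drifts in part (ii), $\eps_n\sim\Psi(n)/n$. By concavity and \eqref{eq:strict}, $\Psi(m)\ge2m\bar\Psi(n)/n$ for $m\le n/k$. Hence \eqref{eq:stable} holds with $L_n=\lfloor n/k\rfloor$, and Proposition~\ref{prop:stretched} gives \eqref{eq:CLT} conditionally on $\cG(L_n)$. In particular $\bA^n_{g_n}(\cG(L_n)\setminus\mathcal S_n)\to0$.

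Conversely, short pieces have length $o(n)$, so $\{\M\le L_n\}\subset\cG(L_n)$. By \eqref{eq:two}, $\bA^n_{g_n}(\mathcal S_n\setminus\cG(L_n))\to0$. Since $\bA^n_{g_n}(\mathcal S_n)$ has a positive limit, the two conditionings give the same limit law.\qed

\subsection{Proof of Theorem~\ref{thm:C}}
Take $g_n=h$, so that $F_n=\Psi$ and $n\sigma_n=\Psi(n)$. Let $P_n$ be the probability in question, and let $0<\eta<\min\{t,1-t\}$. By \eqref{eq:varX} and \eqref{eq:varM},
\[
\log P_n\le-\Psi(\lfloor(t-\eta)n\rfloor)+o(\Psi(n)).
\]

For the lower bound, let $m=\lceil(t+\eta)n\rceil$. Consider the paths of length $m$ with $h\cdot\X\ge0$ and $|\X|\le\eta n|v|/2$. By symmetry and Hoeffding's inequality, their $a_h$-weight is at least $\frac12(\e^{-\Psi(m)}-\e^{-cn})\gtrsim\e^{-\Psi(m)}$. Continue them by paths of length $n-m$ with $|\X-(n-m)v|\le\eta n|v|/2$. Since $n\lambda_n\to0$, \eqref{eq:pf} gives $A_h^n\to C_*$, and by \eqref{eq:LLN} the weight of these continuations is bounded below. Every concatenation satisfies $|\X|\le(1-t)n|v|$. By (A), $P_n\gtrsim\e^{-\Psi(m)}$.

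By sub-additivity and \eqref{eq:scaling}, both $\Psi(m)$ and $\Psi(\lfloor(t-\eta)n\rfloor)$ differ from $\Psi(\lfloor tn\rfloor)$ by at most $C\sqrt\eta\,\Psi(n)$, with $C$ independent of $\eta$. Since $\Psi(\lfloor tn\rfloor)\gtrsim\Psi(n)$, letting $\eta\to0$ completes the proof.\qed

\appendix
\section{Some estimates for the simple random walk}\label{app}

We use three standard facts. First, $\sup_zP(S_t=z)\lesssim t^{-d/2}$. Second, for $r\ge1$ the walk stays in $[-r,r]^d$ for $n$ steps with probability at least $\e^{-C(1+n/r^2)}$. Third, there are at most $\e^{CU}$ connected subsets of $\Zd$ that contain $0$ and have at most $U$ sites.

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
By (A) and monotonicity,
\begin{equation}\label{eq:phi}
\phi(\ell)\le(1+\ell/k)\phi(k)\quad(k,\ell\ge1),\qquad\text{and hence}\qquad \phi(\ell)\ge\frac{\ell}{2k}\phi(k)\quad(\ell\le k).
\end{equation}

\emph{Upper bound.} Let $r\ge1$ and $k=\lceil n/r^d\rceil$. By \eqref{eq:phi}, a path of length $n$ in $[-r,r]^d$ has $\Phi\le((3r)^d+(n+1)/k)\phi(k)\lesssim r^d\phi(k)$. Thus $\Psi(n)\lesssim n/r^2+r^d\phi(k)$. For $r<1$, use $\Psi(n)\le(n+1)\phi(1)\lesssim n/r^2$. So $\Psi\lesssim\psi$. By (SL), $\psi(n)=o(n)$.

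\emph{Lower bound.} Let $r\ge1$ and let $W\subset\Zd$ have at most $r^d$ sites. If $t=\lceil Cr^2\rceil$ with $C$ large, then from any starting point
\[
E\sum_{j=1}^t\mathbf 1_W(S_j)\le\sum_{j=1}^t\min\{1,C'r^dj^{-d/2}\}\le t/8 .
\]
Therefore $E\exp\{t^{-1}\sum_{j=1}^t\mathbf 1_W(S_j)\}\le1+(\e-1)/8\le\e^{1/4}$. By the Markov property,
\begin{equation}\label{eq:occ}
P\Bigl(\sum_{j=1}^n\mathbf 1_W(S_j)\ge n/2\Bigr)\le\e^{1-n/(4t)} .
\end{equation}

Write $\Psi=\Psi(n)$. The paths with $\Phi>\Psi+1$ contribute at most $\e^{-\Psi-1}$ to $A_0^n$, so $P(\Phi\le\Psi+1)\ge\e^{-\Psi}/2$. On this event the range has at most $C\Psi$ sites. Its subset $W=\{y:\ell_\gamma[y]>2n/r^d\}$ then takes at most $\e^{C\Psi}$ values, and $|W|\le r^d$.

Choose $r^2=c_0n/\Psi$ with $c_0$ small. Then $r\ge1$ for large $n$, and the union of the events \eqref{eq:occ} over these values of $W$ has probability less than $\e^{-\Psi}/2$. So some path with $\Phi\le\Psi+1$ makes at least $n/2$ visits to sites of local time at most $2n/r^d$. In particular $r^d\le2n$, and $k=\lceil n/r^d\rceil\le3n/r^d$. By \eqref{eq:phi},
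\[
\Psi+1\ge\frac n2\cdot\frac{\phi(2k)}{4k}\ge\frac{r^d\phi(k)}{24}.
\]
Since also $n/r^2=\Psi/c_0$, we get $\psi(n)\lesssim\Psi(n)$.

\emph{Consequences.} We have $\psi(n)\ge\inf_r\{n/r^2+r^d\phi(1)\}\gtrsim n^{d/(d+2)}$. For $m\le n$, replacing $r$ by $(m/n)^{1/(d+2)}r$ shows that $\psi(m)\le(m/n)^{d/(d+2)}\psi(n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $w=C_1M$, where $C_1$ is a large even integer, and assume $K\ge2w$. Consider the disjoint shells
\[
\{z:\ 2(j-1)w<|z-y|_\infty<2jw\},\qquad 1\le j\le K/(2w).
\]
There are at least $K/(4w)$ of them. Since $y$ is thin, at least $K/(8w)$ of them contain at most $8wM$ sites of $R$.

For such a shell, observe the walk for $t=w^2/4$ steps after it first reaches the level $|z-y|_\infty=(2j-1)w$. By Kolmogorov's inequality, it leaves the shell during this time with probability at most $t/w^2=1/4$. Since $d\ge2$, it ends at a site of $R$ in the shell with probability at most $CwM/t\le1/4$, provided $C_1$ is large. So, with conditional probability at least $1/2$, it leaves $R$ before leaving the shell. The strong Markov property gives (a), with the bound $2^{-K/(8w)}$.

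A walk that stays in $R$ for $K^2$ steps either realizes the event in (a) or ends in $R\cap Q(y)$. This has probability at most $\e^{-cK/M}+CMK/K^2$, which is at most $1/2$ when $K/M$ is large.
\end{proof}

\end{document}
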